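# Intermediate models of Magidor–Radin forcing for coherent sequences of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be generic for the Magidor–Radin forcing of an arbitrary coherent sequence of normal measures. We prove that every intermediate model of ZFC between $V$ and $V[G]$ is generated by a closed subset of the generic club. This was previously known only when $o(\alpha)<\alpha^+$ along the club. The generator is canonical: it is the largest subset of the club in the model, modulo finite sets. It is generic for a single forcing, obtained from Magidor–Radin forcing by restricting the stems to a tree.

## 1. Introduction

Let $\vec U=\langle U(\lambda,\xi):\lambda\le\kappa,\ \xi<o(\lambda)\rangle$ be a coherent sequence of normal measures with $o(\kappa)>0$. Let $\mathbb M=\mathbb M[\vec U]$ be its Magidor–Radin forcing [7, 10, 11], let $G\subseteq\mathbb M$ be $V$-generic, and let $C_G\subseteq\kappa$ be the generic club. An *intermediate model* is a transitive model $M$ of ZFC with $V\subseteq M\subseteq V[G]$.

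### Previous results

Every intermediate model was known to have the form $V[C]$ with $C\subseteq C_G$ in the following cases.

* For Prikry forcing with a normal measure (Gitik, Kanovei and Koepke [8]).
* When the orders along $C_G\cup\{\kappa\}$ are below the least measurable of the sequence (Benhamou and Gitik [1]).
* When $o(\alpha)<\alpha$ for all $\alpha\in C_G\cup\{\kappa\}$ (Benhamou and Gitik [2]).
* When $o(\alpha)<\alpha^+$ for all $\alpha\in C_G\cup\{\kappa\}$ (Benhamou and Gitik [3]).

The last result is, to my knowledge, the strongest one available. It is the bound reported in the 2026 paper [4]. Its proof separates the measures on a cardinal by pairwise disjoint sets, and it covers no case in which $\kappa$ remains regular.

Less was known about the forcings that produce the intermediate models. If $o(\alpha)<\alpha$ for all $\alpha\le\kappa$, each such model is an extension by a finite iteration of Magidor-like forcings [2]. The classification is left open in [3], already for $o(\kappa)=\kappa$.

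### New results

We remove all restrictions on the orders, both for generation and for classification.

The *stem* of a condition is the finite set of ordinals that it places in the club. A *stem tree* is a family
$$S=\{\sigma\cup s:s\in T\},$$
where $\sigma\subseteq\kappa$ is finite and $T\subseteq[\kappa\setminus\sigma]^{<\omega}$ is nonempty and closed under initial segments. Let $\mathbb M_S$ be the suborder of $\mathbb M$ consisting of the conditions with stem in $S$. For a filter $K\subseteq\mathbb M_S$, let $C_K$ be the union of the stems of its members.

For example, $S=[\kappa]^{<\omega}$ gives $\mathbb M$. The tree $S=[\{\alpha<\kappa:o(\alpha)=0\}]^{<\omega}$ gives a forcing equivalent to Prikry forcing with $U(\kappa,0)$.

**Theorem A.** *Let $\vec U$ be any coherent sequence, let $G\subseteq\mathbb M[\vec U]$ be $V$-generic, and let $M$ be an intermediate model. There is a set $D_M\subseteq C_G$, closed in $\kappa$, with the following properties.*

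1. *$M=V[D_M]$.*
2. *If $X\in M$ and $X\subseteq C_G$, then $X\setminus D_M$ is finite.*
3. *There are a stem tree $S\in V$ and a $V$-generic $K\subseteq\mathbb M_S$ such that $D_M=C_K$ and $M=V[K]$. The forcing $\mathbb M_S$ has the Prikry property.*

*In particular, for every set of ordinals $A\in V[G]$ there is a closed $C\subseteq C_G$ with $V[A]=V[C]$.*

By (1) and (2), the model $M$ determines $D_M$ up to a finite set. Clause (2) may be compared with Fuchs's theorem [5] that a Magidor sequence is maximal in its own extension.

**Theorem B.** *For any coherent sequence $\vec U$, every complete subalgebra of $\mathrm{RO}(\mathbb M[\vec U])$ is isomorphic to a product of at most $\kappa$ algebras of the form $\mathrm{RO}(\mathbb M_S)$, with $S$ a stem tree.*

**Corollary C.** *If $N\subsetneq M$ are intermediate models, then $M\setminus N$ contains a subset of $C_G$ of order type $\omega$. Hence no intermediate model is a proper $\sigma$-distributive forcing extension of another.*

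As in [1, 2, 3], the forcing is the version defined from a coherent sequence of normal measures. We do not claim that every stem tree arises from an intermediate model.

### Method

We work with a whole complete subalgebra $\mathbb A$ rather than with a name for one set. By the Prikry property, each stem determines an ultrafilter on $\mathbb A$. Ultrafilters of this kind are familiar from Boolean ultrapowers of Prikry and Magidor forcing [6].

Section 3 defines an $\mathbb A$-name for the set of points of the club at which this ultrafilter changes. Section 4 shows that these points determine the ultrafilter. Section 5 deduces that they generate $\mathbb A$ below a suitable condition, and Section 6 proves maximality.

The proof uses no induction on $\kappa$ and no separation of the measures. Beyond basic facts about forcing and normal measures, we quote only the intermediate model theorem [9, Lemma 15.43]: *if $G$ is $V$-generic for a complete Boolean algebra $\mathbb B$, then every intermediate model equals $V[G\cap\mathbb A]$ for some complete subalgebra $\mathbb A\in V$ of $\mathbb B$.*

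## 2. The forcing

The material in this section is standard; see [7]. We include proofs in the notation that we need. We write $q\le p$ when $q$ is stronger. Limit ordinals are nonzero.

Put $F(\lambda)=\bigcap_{\xi<o(\lambda)}U(\lambda,\xi)$, with $F(\lambda)=\mathcal P(\lambda)$ if $o(\lambda)=0$. If $j$ is the ultrapower embedding by $U(\lambda,\xi)$, coherence says that the measures of $j(\vec U)$ on $\lambda$ are $\langle U(\lambda,\eta):\eta<\xi\rangle$. By Łoś's theorem, for $X\subseteq\lambda$,
$$\{\alpha<\lambda:X\cap\alpha\in F(\alpha)\}\in U(\lambda,\xi)\iff X\in U(\lambda,\eta)\text{ for all }\eta<\xi. \tag{1}$$

For finite $t\subseteq\kappa$, define the filter
$$F_t=\{B\subseteq\kappa: B\cap\lambda\in F(\lambda)\text{ for all }\lambda\in t\cup\{\kappa\}\}.$$
A subset of $\kappa$ is *$t$-null* if its complement is in $F_t$.

A condition of $\mathbb M$ is a pair $(t,B)$ with $t$ finite and $t\subseteq B\in F_t$. Its stem is $t$. The order is
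$$(t',B')\le(t,B)\iff t\subseteq t'\text{ and }B'\subseteq B.$$
If also $t'=t$, the extension is *direct*, written $\le^*$. The set $C_G$ is the union of the stems in $G$. If $\dot C$ is its name, then $(t,B)$ forces $t\subseteq\dot C\subseteq B$.

This is a notational variant of the forcing in [2, 3]. Send a condition $\langle\langle\kappa_1,B_1\rangle,\dots,\langle\kappa_n,B_n\rangle,\langle\kappa,B_{n+1}\rangle\rangle$, where $B_i=\emptyset$ if $o(\kappa_i)=0$, to $(t,t\cup\bigcup_iB_i)$ with $t=\{\kappa_1,\dots,\kappa_n\}$. This identifies dense subsets of the two orders and preserves the generic club.

Call $B\subseteq\kappa$ *tidy* if $B\cap\lambda\in F(\lambda)$ for all $\lambda\in B\cup\{\kappa\}$. Call a condition $(t,B)$ tidy if $B$ is tidy. The intersection of two tidy sets is tidy. If $B$ is tidy, then $(t,B)$ is a condition for every finite $t\subseteq B$.

**Lemma 2.1.** *Let $t\subseteq\kappa$ be finite.*

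*(a) For $\gamma<\kappa$, let $\mathcal E_\gamma\subseteq F_t$ have size at most $2^{|\gamma|+\aleph_0}$. Then $F_t$ contains the set of limit $\alpha<\kappa$ that belong to every member of $\bigcup_{\gamma<\alpha}\mathcal E_\gamma$. In particular, if $E_u\in F_t$ for each finite $u\subseteq\kappa$, then*
$$\{\alpha<\kappa:\alpha\in E_u\text{ for all finite }u\subseteq\alpha\}\in F_t.$$

*(b) If $(t,B)$ is a condition, then $B^\circ=\{\alpha\in B:B\cap\alpha\in F(\alpha)\}$ is tidy and contains $t$. The stems of the extensions of $(t,B)$ are exactly the finite $v$ with $t\subseteq v\subseteq B^\circ$.*

*(c) If $(t,B)$ is a condition, $\gamma\le\alpha<\kappa$, and $t\cap[\gamma,\alpha]=\emptyset$, then $(t,B\setminus[\gamma,\alpha])$ is a condition.*

*Proof.* (a) If $o(\lambda)>0$, then $\lambda$ is inaccessible and $F(\lambda)$ is a normal $\lambda$-complete filter. If $o(\lambda)=0$, there is nothing to check at $\lambda$.

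(b) By (1), $B\cap\lambda\in F(\lambda)$ implies $B^\circ\cap\lambda\in F(\lambda)$. So $B^\circ$ is tidy. If $(v,B')\le(t,B)$, then $v\subseteq B^\circ$ by the definition of a condition. Conversely, $(v,B^\circ)\le(t,B)$ whenever $v$ is finite and $t\subseteq v\subseteq B^\circ$.

(c) Every $\lambda\in t\cup\{\kappa\}$ is below $\gamma$ or above $\alpha$, and $F(\lambda)$ contains the co-bounded subsets of $\lambda$. ∎

Let $\mathbb B=\mathrm{RO}(\mathbb M)$. For $b\in\mathbb B$, write $p\Vdash b$ if the image of $p$ in $\mathbb B$ is below $b$. We also write $G$ for the ultrafilter on $\mathbb B$ generated by $G$. Put
$$\mathcal U_t=\{b\in\mathbb B:\text{some condition with stem }t\text{ forces }b\}.$$
Two conditions with stem $t$ have a common direct extension. Hence $\mathcal U_t$ is a proper filter, and $\mathbb M$ is $\kappa^+$-c.c.

**Lemma 2.2 (Prikry property).** *Each $\mathcal U_t$ is an ultrafilter.*

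*Proof.* We first show that if $X=\{\alpha:b\in\mathcal U_{t\cup\{\alpha\}}\}$ is not $t$-null, then $b\in\mathcal U_t$.

Choose $\lambda\in t\cup\{\kappa\}$ and $\xi$ with $X\cap\lambda\in U(\lambda,\xi)$. For $\alpha\in X$, choose a tidy $p_\alpha=(t\cup\{\alpha\},B_\alpha)$ forcing $b$. By normality, we may shrink $X$ to a member of $U(\lambda,\xi)$ so that $t\cap\lambda\subseteq\min X$ and, for one fixed $E\subseteq\lambda$, we have $B_\alpha\cap\alpha=E\cap\alpha$ for all $\alpha\in X$. Put
$$Y=\{\beta<\lambda:\beta\setminus X\notin F(\beta)\}.$$
By (1), $E\in U(\lambda,\eta)$ for $\eta<\xi$, and $Y\in U(\lambda,\eta)$ for $\xi<\eta<o(\lambda)$. Therefore $(t,B)$ is a condition, where
$$B=\big(E\cup X\cup Y\cup[\lambda,\kappa)\big)\cap\{\beta<\kappa:\beta\in B_\alpha\text{ for all }\alpha\in X\cap\beta\}.$$

Let $(v,B')\le(t,B)$ be tidy, and let $\beta=\min((v\cup\{\kappa\})\setminus E)$. Then $\beta\le\lambda$. If $\beta\in X$, put $\alpha=\beta$. Otherwise $\beta\in Y\cup\{\lambda\}$, and we can choose $\alpha\in X\cap B'\cap\beta$ with $v\cap\beta\subseteq\alpha$. In both cases $v\cap\alpha\subseteq E\cap\alpha\subseteq B_\alpha$ and $v\setminus\alpha\subseteq B_\alpha$. Thus $(v\cup\{\alpha\},B'\cap B_\alpha)$ extends both $(v,B')$ and $p_\alpha$. It follows that $(t,B)\Vdash b$.

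Now fix $b$, and call a stem $v$ undecided if neither $b$ nor $\neg b$ is in $\mathcal U_v$. Suppose $t$ is undecided. By what we have shown, whenever $t\cup u$ is undecided, the set of $\alpha$ with $t\cup u\cup\{\alpha\}$ undecided is in $F_{t\cup u}\subseteq F_t$. Let $E'$ be the diagonal intersection of these sets, as in Lemma 2.1(a). Adding points in increasing order, we see that every extension of $(t,t\cup E')$ has an undecided stem. This is impossible, since some extension decides $b$. ∎

Taking a tidy condition with stem $t$ that decides $b$, we obtain
$$\{\alpha<\kappa:\ b\in\mathcal U_t\Leftrightarrow b\in\mathcal U_{t\cup\{\alpha\}}\}\in F_t. \tag{2}$$

## 3. The points visible to a subalgebra

Throughout Sections 3–6, fix a complete subalgebra $\mathbb A\subseteq\mathbb B$ and a condition $p_0=(\sigma,B_0)$. We will construct tidy conditions $p_i=(\sigma,B_i)$, for $i=1,2,3$, with
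$$p_3\le^*p_2\le^*p_1\le^*p_0.$$
Put $P_i=B_i\setminus\sigma$. From now on, "null" means $\sigma$-null. The letters $s,u,v,w$ denote finite subsets of $\kappa$. The notation $u\alpha$ stands for $u\cup\{\alpha\}$ and is used only when $u\subseteq\alpha$.

Define an ultrafilter on $\mathbb A$ by
$$W(u)=\mathcal U_{\sigma\cup u}\cap\mathbb A.$$
If the stem of $r$ contains $\sigma$, let $[r]$ be the set of $u\subseteq\kappa\setminus\sigma$ such that $\sigma\cup u$ is the stem of an extension of $r$. For $a\in\mathbb A$,
$$r\Vdash a\iff a\in W(u)\text{ for all }u\in[r]. \tag{3}$$
Indeed, if $r$ does not force $a$, some extension of $r$ forces $\neg a$. By Lemma 2.1(b), if $u\subseteq w\subseteq v$ and $u,v\in[r]$, then $w\in[r]$.

By (2) and Lemma 2.1(a), for each $a\in\mathbb A$ we can fix $E_a\in F_\sigma$ such that
$$a\in W(u)\iff a\in W(u\alpha)\qquad(\alpha\in E_a,\ u\subseteq\alpha). \tag{4}$$
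By induction, if $u\setminus\gamma\subseteq E_a$, then $a\in W(u)$ if and only if $a\in W(u\cap\gamma)$.

For $\gamma<\kappa$, define the ideal
$$I_\gamma=\{a\in\mathbb A:a\notin W(u)\text{ for all }u\subseteq\gamma\}.$$
These ideals decrease with $\gamma$, and $I_\alpha=\bigcap_{\gamma<\alpha}I_\gamma$ for limit $\alpha$. The homomorphism $a\mapsto\{u\subseteq\gamma:a\in W(u)\}$ has kernel $I_\gamma$. We can therefore fix a set $R_\gamma\subseteq\mathbb A$ of representatives for $\mathbb A/I_\gamma$ with $|R_\gamma|\le2^{|\gamma|+\aleph_0}$.

Let $L$ be the set of limit ordinals in $\kappa\setminus\sigma$. For $\alpha\in L$, let
$$J_\alpha=\{\gamma<\alpha:\sigma\cap\alpha\subseteq\gamma\}.$$
This is a nonempty final segment of $\alpha$.

**Lemma 3.1.** *If $\alpha\in L$ and $\gamma\in J_\alpha$, then $I_\gamma$ is closed under joins of at most $|\alpha|$ elements.*

*Proof.* Let $\emptyset\ne A\subseteq I_\gamma$ with $|A|\le|\alpha|$, and let $u\subseteq\gamma$. Each $\lambda\in\sigma\cup u\cup\{\kappa\}$ is below $\gamma$ or above $\alpha$. By $\lambda$-completeness in the second case,
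$$r=\Big(\sigma\cup u,\ \gamma\cup\sigma\cup\bigcap_{a\in A}E_a\Big)$$
is a condition. Let $a\in A$ and $v\in[r]$. Then $v\setminus\gamma\subseteq E_a$ and $a\notin W(v\cap\gamma)$, so $a\notin W(v)$. By (3), $r\Vdash\neg a$ for every $a\in A$. Hence $\bigvee A\notin W(u)$. ∎

Let $\alpha\in L$ and $\gamma\in J_\alpha$. For each $u\subseteq\alpha+1$ such that $W(u)\cap I_\gamma\neq\emptyset$, choose an element of this intersection. Let $y^\alpha_\gamma$ be the join of the chosen elements. By Lemma 3.1, $y^\alpha_\gamma\in I_\gamma$. Thus
$$y^\alpha_\gamma\in W(u)\iff W(u)\cap I_\gamma\ne\emptyset\qquad(u\subseteq\alpha+1). \tag{5}$$
Define
$$d_\alpha=\bigwedge_{\gamma\in J_\alpha}y^\alpha_\gamma\quad(\alpha\in L),\qquad d_\alpha=0\quad(\alpha\in\kappa\setminus L).$$
Then $d_\alpha\in I_\alpha$ for all $\alpha<\kappa$.

Let $\dot D$ be the $\mathbb A$-name for a subset of $\kappa$ with $\|\alpha\in\dot D\|=d_\alpha$. For $\alpha\in L$ and $\gamma\in J_\alpha$, put
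$$n^\alpha_\gamma=\|\dot D\cap[\gamma,\alpha]=\emptyset\|\in\mathbb A.$$
Let $\Lambda_\alpha=\{d_\alpha\}\cup\{y^\alpha_\gamma,n^\alpha_\gamma:\gamma\in J_\alpha\}$ for $\alpha\in L$, and let $\Lambda_\alpha=\{d_\alpha\}$ otherwise.

**Choice of $p_1$.** By Lemma 2.1, choose a tidy $p_1\le^*p_0$ such that $P_1\subseteq L$ and
$$\beta\in E_a\quad\text{whenever }\beta\in P_1,\ \alpha<\beta,\ a\in R_\alpha\cup\Lambda_\alpha.$$
Then (4) gives
$$a\in W(u)\iff a\in W(u\cap(\alpha+1))\qquad(a\in\Lambda_\alpha,\ u\subseteq P_1). \tag{6}$$

For $u\subseteq P_1$, put
$$\rho(u)=\{\alpha<\kappa:d_\alpha\in W(u)\}.$$
From (6) and $d_\alpha\in I_\alpha$ we obtain
$$\rho(u)\subseteq u,\qquad \rho(u\cap\gamma)=\rho(u)\cap\gamma. \tag{7}$$
In particular, any extension of $p_1$ that forces $d_\alpha$ has $\alpha$ in its stem. Therefore
$$p_1\Vdash\dot D\subseteq\dot C. \tag{8}$$

Say that $u\subseteq P_1$ *settles* $\alpha\in L$ if $W(u)$ contains $d_\alpha$ or contains $\neg y^\alpha_\gamma$ for some $\gamma\in J_\alpha$. By (6), this depends only on $u\cap(\alpha+1)$. Call $u$ *clean* if it settles each of its own elements. The empty set is clean, and initial segments of clean sets are clean.

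**Lemma 3.2.** *If $u$ is clean and $\alpha\in u\setminus\rho(u)$, then $W(u\cap(\alpha+1))=W(u\cap\alpha)$.*

*Proof.* For some $\gamma\in J_\alpha$ we have $y^\alpha_\gamma\notin W(u)$. By (6) and (5), $W(u\cap(\alpha+1))$ is disjoint from $I_\gamma$. Choose $\delta\in[\gamma,\alpha)$ with $u\cap\alpha\subseteq\delta$. Both ultrafilters in the statement are disjoint from $I_\delta$, so each is determined by its intersection with $R_\delta$. Since $\alpha\in E_a$ for every $a\in R_\delta$, these intersections agree by (4). ∎

**Lemma 3.3.** *For every $r\le p_1$, there is a clean $u\in[r]$.*

*Proof.* Suppose not. For each $u\in[r]$, consider the largest element of $u$ that $u$ does not settle. Choose $u$ for which this element, $\alpha$, is least.

Take $r'\le r$ with stem $\sigma\cup u$ that forces, for each $\beta\in u$ above $\alpha$, either $d_\beta$ or some particular $\neg y^\beta_\gamma$. Since $d_\alpha=\bigwedge_\gamma y^\alpha_\gamma$, some extension of $r'$ forces $d_\alpha$ or some particular $\neg y^\alpha_\gamma$. Hence some $v\in[r']$ settles $\alpha$.

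Put $w=u\cup(v\cap\alpha)$. Then $w\in[r']\subseteq[r]$. The elements of $w$ above $\alpha$ belong to $u$, so $w$ settles them by the choice of $r'$. Also $w$ settles $\alpha$, because $w\cap(\alpha+1)=v\cap(\alpha+1)$. Thus $w$ is clean or its largest unsettled element is below $\alpha$. Either case is a contradiction. ∎

## 4. The visible points determine the ultrafilter

The next lemma replaces separation of the measures.

**Lemma 4.1.** *Let $X\subseteq\kappa$ be non-null, and let $a_\alpha\in\mathbb A$ for $\alpha\in X$. There are a non-null $X'\subseteq X$ and $a\in\mathbb A$ such that the following hold for every $\alpha\in X'$.*

*(a) If $u\subseteq\min X$ and $(\sigma\cup u\alpha,B)$ is a condition, then so is $(\sigma\cup u\alpha,\ B\setminus(X'\cap\alpha))$.*

*(b) $a\wedge m_\alpha=a_\alpha\wedge m_\alpha$, where*
$$m_\alpha=d_\alpha\wedge\bigwedge_{\beta\in X'\cap\alpha}\neg d_\beta\in\mathbb A.$$

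*Proof.* Choose $\lambda\in\sigma\cup\{\kappa\}$ with $\lambda\setminus X\notin F(\lambda)$. Let $\xi$ be **least** with $X\cap\lambda\in U(\lambda,\xi)$. By (1), applied to $\lambda\setminus X$,
$$X'=\{\alpha\in X\cap\lambda:\ \sigma\cap\lambda\subseteq\alpha\text{ and }\alpha\setminus X\in F(\alpha)\}$$
belongs to $U(\lambda,\xi)$. So it is not null.

For (a), the stem points below $\alpha$ are below $\min X'$, so the removal does not affect them. At $\alpha$, use $\alpha\setminus X\in F(\alpha)$. At the stem points above $\alpha$, and at $\kappa$, only a bounded set is removed.

The elements $m_\alpha$ are pairwise disjoint. Hence $a=\bigvee_{\alpha\in X'}(a_\alpha\wedge m_\alpha)\in\mathbb A$ satisfies (b). ∎

**Proposition 4.2.** *There is a tidy $p_2\le^*p_1$ such that, for all clean $u,v\subseteq P_2$,*
$$W(u)=W(v)\iff\rho(u)=\rho(v).$$

*Proof.* For $u,v\subseteq P_1$ with $W(u)=W(v)$, let $X(u,v)$ be the set of $\alpha\in P_1$ such that
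$$u\cup v\subseteq\alpha,\qquad d_\alpha\in W(u\alpha)\cap W(v\alpha),\qquad W(u\alpha)\ne W(v\alpha).$$

We claim that $X(u,v)$ is null. Otherwise, choose $a_\alpha\in W(u\alpha)\setminus W(v\alpha)$ for $\alpha\in X(u,v)$, and obtain $X'$, $a$ and $m_\alpha$ from Lemma 4.1. For $\alpha\in X'$, the condition
$$(\sigma\cup u\alpha,\ B_1\setminus(X'\cap\alpha))$$
forces $\dot D\cap X'\cap\alpha=\emptyset$, by (8). Since $d_\alpha\in W(u\alpha)$, we get $m_\alpha\in W(u\alpha)$. In the same way, $m_\alpha\in W(v\alpha)$. By Lemma 4.1(b), $a\in W(u\alpha)\setminus W(v\alpha)$ for every $\alpha\in X'$. Choose $\alpha\in X'\cap E_a$. Then (4) gives $a\in W(u)\setminus W(v)$, a contradiction. This proves the claim.

Every element of $X(u,v)$ lies above $u\cup v$. By Lemma 2.1(a), the union of all the sets $X(u,v)$ is therefore null. Choose a tidy $p_2\le^*p_1$ with $P_2$ disjoint from this union.

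The implication from left to right is immediate from the definition of $\rho$. We prove the converse by induction on $|u|+|v|$. Let $u,v\subseteq P_2$ be clean, with $\rho(u)=\rho(v)$.

If $u$ is nonempty and $\max u\notin\rho(u)$, delete $\max u$. By (7) and Lemma 3.2, this changes neither $\rho(u)$ nor $W(u)$, so the induction hypothesis applies. The same argument works for $v$.

In the remaining case, either both sets are empty, or they have the same maximum $\alpha\in\rho(u)=\rho(v)$. In the latter situation, (7) and the induction hypothesis give $W(u\cap\alpha)=W(v\cap\alpha)$. Since $\alpha\notin X(u\cap\alpha,v\cap\alpha)$, we conclude that $W(u)=W(v)$. ∎

## 5. Identifying the subalgebra

Put
$$T=\{\rho(u):u\subseteq P_2\text{ is clean}\}.$$
This set contains $\emptyset$ and is closed under initial segments, by (7). For $s\in T$, define
$$Z_s=W(u),\quad\text{where }u\subseteq P_2\text{ is clean and }\rho(u)=s.$$
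By Proposition 4.2, this does not depend on the choice of $u$.

Let $c=\bigwedge\{a\in\mathbb A:p_2\Vdash a\}$, the least element of $\mathbb A$ forced by $p_2$. For $a\in\mathbb A$ and $s\in T$, the following hold.

* **(Z1)** $d_\alpha\in Z_s$ if and only if $\alpha\in s$. Also $c\in Z_s$.
* **(Z2)** If $s\alpha\in T$ and $\alpha\in E_a$, then $a\in Z_s$ if and only if $a\in Z_{s\alpha}$.
* **(Z3)** If $0\ne a\le c$, then $a\in Z_{s'}$ for some $s'\in T$.

Property (Z1) follows from the definitions and (3). For (Z2), take a clean $u\subseteq P_2$ with $\rho(u)=s\alpha$. By (7), $Z_s=W(u\cap\alpha)$ and $Z_{s\alpha}=W(u\cap(\alpha+1))$, so (4) applies. For (Z3), $p_2$ does not force $\neg a$, so some $r\le p_2$ forces $a$. Apply Lemma 3.3 to $r$.

For a condition $q=(\sigma\cup s,B)$ with $s\in T$, define
$$e(q)=c\wedge\|s\subseteq\dot D\subseteq B\|
=c\wedge\bigwedge_{\alpha\in s}d_\alpha\wedge\bigwedge_{\alpha\in\kappa\setminus B}\neg d_\alpha\in\mathbb A.$$
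The map $e$ preserves order.

**Lemma 5.1.** *Let $q=(\sigma\cup s,B)$ be a condition with $s\in T$. Then $e(q)\in Z_s$. If $s'\in T$ and $e(q)\in Z_{s'}$, then $s\subseteq s'\subseteq B$.*

*Proof.* The second assertion follows from (Z1).

For the first, take a clean $u\subseteq P_2$ with $\rho(u)=s$. For each $\alpha\in u\setminus s$, choose $\gamma_\alpha\in J_\alpha$ with $u\cap\alpha\subseteq\gamma_\alpha$. By Lemma 2.1(c) and (8),
$$\big(\sigma\cup(u\cap\alpha),\ B_1\setminus[\gamma_\alpha,\alpha]\big)$$
is a condition forcing $n^\alpha_{\gamma_\alpha}$. Thus $n^\alpha_{\gamma_\alpha}\in W(u\cap\alpha)$. By Lemma 3.2 and (6), $n^\alpha_{\gamma_\alpha}\in W(u)$.

Now put
$$B'=B_1\cap\Big(B\cup\bigcup_{\alpha\in u\setminus s}[\gamma_\alpha,\alpha]\Big).$$
Then $(\sigma\cup u,B')$ is a condition below $p_1$, so $\|\dot D\subseteq B'\|\in W(u)$. Intersecting with the finitely many elements $n^\alpha_{\gamma_\alpha}$ shows that $\|\dot D\subseteq B\|\in W(u)=Z_s$. Together with (Z1), this gives $e(q)\in Z_s$. ∎

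Call $s\in T$ *good* if, for every $a\in Z_s$, there is a condition $q$ with stem $\sigma\cup s$ such that $e(q)\le a$.

**Lemma 5.2.** *There is a tidy $p_3\le^*p_2$ such that every $s\in T$ with $s\subseteq P_3$ is good.*

*Proof.* First we show that $\emptyset$ is good. Given $a\in Z_\emptyset$, let $q=(\sigma,\sigma\cup E_a)$. If $e(q)\wedge\neg a\neq0$, then by (Z3) this element belongs to some $Z_s$. Lemma 5.1 gives $s\subseteq E_a$. Applying (Z2) along the initial segments of $s$ gives $a\in Z_s$, a contradiction. Hence $e(q)\le a$.

Next, suppose that $s$ is good. We claim that
$$Y(s)=\{\alpha:\ s\subseteq\alpha,\ s\alpha\in T,\ s\alpha\text{ is not good}\}$$
is null. Suppose not. For $\alpha\in Y(s)$, let $a_\alpha\in Z_{s\alpha}$ witness that $s\alpha$ is not good. Obtain $X'\subseteq Y(s)$, $a$ and $m_\alpha$ from Lemma 4.1.

For $\alpha\in X'$, the pair $q_\alpha=(\sigma\cup s\alpha,\ \kappa\setminus(X'\cap\alpha))$ is a condition, and $e(q_\alpha)\le m_\alpha$. By Lemma 5.1, $m_\alpha\in Z_{s\alpha}$. Hence $a\in Z_{s\alpha}$, by Lemma 4.1(b). Taking $\alpha\in X'\cap E_a$ and applying (Z2), we obtain $a\in Z_s$.

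Since $s$ is good, there is $q=(\sigma\cup s,B)$ with $e(q)\le a$. We may assume that $q$ is tidy. Choose $\alpha\in X'\cap B$. By Lemma 4.1(a),
$$q'=(\sigma\cup s\alpha,\ B\setminus(X'\cap\alpha))$$
is a condition, and
$$e(q')\le e(q)\wedge m_\alpha\le a\wedge m_\alpha\le a_\alpha.$$
This contradicts the choice of $a_\alpha$, and the claim follows.

By Lemma 2.1(a), the union of the sets $Y(s)$, for good $s$, is null. Choose a tidy $p_3\le^*p_2$ with $P_3$ disjoint from it. The lemma follows by induction on $|s|$. ∎

Define
$$S=\{\sigma\cup s:s\in T,\ s\subseteq P_3\},\qquad a^*=e(p_3).$$
Then $S$ is a stem tree and $a^*\le c$. By (8), $p_3\Vdash a^*$.

Let $\mathbb Q$ be the set of tidy conditions of $\mathbb M_S$ below $p_3$. Every $(t,B)\in\mathbb M_S$ has the direct extension $(t,B^\circ\cap B_3)\in\mathbb Q$. So $\mathbb Q$ is dense in $\mathbb M_S$, and for stems in $S$ the conditions witnessing goodness can be taken in $\mathbb Q$.

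**Proposition 5.3.** *The map $e$ is a dense embedding of $\mathbb Q$ into the nonzero elements of $\mathbb A{\restriction}a^*$. Consequently*
$$\mathbb A{\restriction}a^*\cong\mathrm{RO}(\mathbb M_S).$$
*Moreover, $\mathbb M_S$ has the Prikry property.*

*Proof.* The map preserves order, and its values on $\mathbb Q$ are below $a^*$. They are nonzero by Lemma 5.1.

Every nonzero $a\le a^*$ in $\mathbb A$ belongs to some $Z_s$ with $\sigma\cup s\in S$. Indeed, (Z3) gives $s\in T$ with $a\in Z_s$. Then $e(p_3)\in Z_s$, so $s\subseteq P_3$ by Lemma 5.1. This $s$ is good, so some $q\in\mathbb Q$ has $e(q)\le a$. Hence the range of $e$ is dense.

Let $q=(\sigma\cup s,B)$ and $q'=(\sigma\cup s',B')$ be in $\mathbb Q$, and suppose $e(q)\wedge e(q')\neq0$. By the preceding paragraph, this meet belongs to some $Z_{s''}$ with $\sigma\cup s''\in S$. By Lemma 5.1,
$$s\cup s'\subseteq s''\subseteq B\cap B'.$$
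Thus $(\sigma\cup s'',B\cap B')\in\mathbb Q$ extends both $q$ and $q'$. So $e$ preserves incompatibility, and it is a dense embedding.

Finally, let $q\in\mathbb M_S$ have stem $\sigma\cup s$, and let $a\le a^*$ be the Boolean value of a statement. One of $a,\neg a$ belongs to $Z_s$. Since $s$ is good, there is $q'\le^*q$ in $\mathbb Q$ with $e(q')\le a$ or $e(q')\le\neg a$. This is the Prikry property. ∎

**Proposition 5.4.** *Let $G$ be $V$-generic with $p_3\in G$, and put $D=\dot D^G$. There is a $V$-generic $K\subseteq\mathbb M_S$ such that*
$$C_K=\sigma\cup D\subseteq C_G,\qquad V[G\cap\mathbb A]=V[K]=V[C_K].$$
*The set $C_K$ is closed in $\kappa$.*

*Proof.* Let $H=G\cap\mathbb A$, so $a^*\in H$. By Proposition 5.3, $K_0=\{q\in\mathbb Q:e(q)\in H\}$ generates a $V$-generic filter $K\subseteq\mathbb M_S$, and $V[K]=V[K_0]=V[H]$. Since $c\in H$,
$$K_0=\{(t,B)\in\mathbb Q:\ t\subseteq\sigma\cup D\subseteq B\}.$$
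Thus $K_0\in V[D]$. Also $D\in V[H]$, because $\dot D$ is an $\mathbb A$-name. Hence $V[H]=V[D]=V[\sigma\cup D]$.

The description of $K_0$ gives $\sigma\subseteq C_K\subseteq\sigma\cup D$. If $\alpha\in D$, then by genericity some $q=(\sigma\cup s,B)\in K_0$ has $e(q)\le d_\alpha$. By Lemma 5.1 and (Z1), $\alpha\in s$. So $C_K=\sigma\cup D$, and this set is contained in $C_G$ by (8).

For closure, fix a limit $\alpha<\kappa$. By Lemma 2.1(c), a condition of $\mathbb M_S$ whose stem omits $\alpha$ has a direct extension $(t,B)$ with $B\cap\alpha$ bounded in $\alpha$. By genericity, either $\alpha\in C_K$ or $C_K\cap\alpha$ is bounded in $\alpha$. ∎

## 6. Maximality

**Proposition 6.1.** *Let $\dot X$ be an $\mathbb A$-name. If $r_0\le p_2$ forces $\dot X\subseteq\dot C$, then $r_0$ forces that $\dot X\setminus\dot D$ is finite.*

*Proof.* Every extension of $r_0$ satisfies the same hypothesis. It therefore suffices to find one extension that forces the conclusion. Put $x_\alpha=\|\alpha\in\dot X\|\in\mathbb A$ for $\alpha<\kappa$.

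By Lemma 3.3, take a clean $u\in[r_0]$. Choose $r=(\sigma\cup u,B)\le r_0$ that forces, for each $\beta\in u$, either $d_\beta$ or some particular $\neg y^\beta_\gamma$. Since $\neg y^\beta_\gamma\le\neg d_\beta$, it follows that
$$\text{each }w\in[r]\text{ settles every element of }u\text{ and satisfies }\rho(w)\cap u=\rho(u). \tag{9}$$
Apply (2) and Lemma 2.1 to the filter $F_{\sigma\cup u}$. We may shrink $B$ so that it is tidy and
$$x_\alpha\in W(u\cup w)\iff x_\alpha\in W(u\cup w\cup\{\beta\}) \tag{10}$$
whenever $\beta\in B\setminus(\sigma\cup u)$, $\alpha<\beta$ and $w\subseteq\beta$.

We claim that $r\Vdash\dot X\subseteq\dot D\cup\sigma\cup u$. Otherwise, by Lemma 3.3, there are $\alpha\notin\sigma\cup u$ and a clean $v\in[r]$ with $x_\alpha\wedge\neg d_\alpha\in W(v)$. Put
$$v_0=u\cup(v\cap\alpha),\qquad v_1=u\cup(v\cap(\alpha+1)).$$
Both sets belong to $[r]$. By (6) and (9), both are clean. Since $\alpha\notin\rho(v)$, the same two facts give
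$$\rho(v_0)=\rho(u)\cup(\rho(v)\cap\alpha)=\rho(v_1).$$
By Proposition 4.2, $W(v_0)=W(v_1)$.

We obtain $v$ from $v_1$ by adding points of $B\setminus(\sigma\cup u)$ above $\alpha$, in increasing order. By (10), $x_\alpha\in W(v_1)$, and hence $x_\alpha\in W(v_0)$.

However, $\alpha\notin\sigma\cup v_0$. So $(\sigma\cup v_0,B\setminus\{\alpha\})$ is an extension of $r$ that forces $\alpha\notin\dot C$. It therefore forces $\neg x_\alpha$, contradicting $x_\alpha\in W(v_0)$. ∎

## 7. Proofs of the main results

**Proof of Theorem A.** By the intermediate model theorem, $M=V[G\cap\mathbb A]$ for a complete subalgebra $\mathbb A\in V$ of $\mathbb B$. The construction of Sections 3–5 takes place in $V$ and applies to any condition $p_0$. The resulting conditions $p_3$ therefore form a dense set, and one of them belongs to $G$.

For this condition, take $S$ and $K$ as in Section 5, and put $D_M=C_K$. Propositions 5.3 and 5.4 give (1), (3) and closure.

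For (2), let $X\in M$ with $X\subseteq C_G$. Choose an $\mathbb A$-name $\dot X$ for $X$ and a condition $r_0\in G$, below $p_3$, that forces $\dot X\subseteq\dot C$. By Proposition 6.1, $X\setminus D_M$ is finite.

The final assertion is the case $M=V[A]$. ∎

**Proof of Theorem B.** Let $\mathbb A$ be a complete subalgebra and let $0\ne a\in\mathbb A$. Carry out the construction with a condition $p_0\Vdash a$. Then $0\ne a^*\le c\le a$, and $\mathbb A{\restriction}a^*\cong\mathrm{RO}(\mathbb M_S)$ by Proposition 5.3.

Such elements $a^*$ are therefore dense in $\mathbb A$. Choose a maximal antichain of them. It has size at most $\kappa$ by the $\kappa^+$-c.c., and $\mathbb A$ is the product of its restrictions to the members of this antichain. ∎

**Proof of Corollary C.** Since $D_N\in M$, Theorem A(2) shows that $D_N\setminus D_M$ is finite. If $D_M\setminus D_N$ were also finite, we would have $M=V[D_M]=V[D_N]=N$. So $D_M\setminus D_N$ is infinite.

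Let $X$ consist of its first $\omega$ elements. Then $X\in M$, and $X$ is an infinite subset of $C_G$ disjoint from $D_N$. By Theorem A(2), applied to $N$, we have $X\notin N$. The last assertion follows because a $\sigma$-distributive forcing adds no new $\omega$-sequence of ordinals. ∎
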